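\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}

\newtheorem{defi}{Definition}[section]
\newtheorem{thm}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{corollary}[defi]{Corollary}
\newtheorem{rmk}[defi]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Om}{\Omega}
\newcommand{\doo}{\partial\Omega}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}

\title{Forward regularity in Hilbert geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Crampon characterized the forward regular geodesics of a Hilbert geometry by two conditions on the boundary at their endpoint: a H\"older exponent exists along each tangent line, and small sections have the expected volume. He asked whether the second condition is needed. We give a characterization without any volume condition, valid for every proper convex set. It shows that the condition is superfluous when no finite exponent is repeated. For every other list of exponents it is needed, and we find the optimal bounds on the volume. Counterexamples occur even on divisible convex sets, in every dimension $n\geq3$.
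\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this article is to decide what one must know about the boundary of a convex set in order to conclude that a geodesic is regular in the sense of Lyapunov.

\subsection{Context}

Let $\Om\subset\RP^n$ be a proper open convex set and put $d=n-1$. In an affine chart where $\Om$ is bounded, the Hilbert distance $d_\Om$ comes from the norms
$$F(x,\xi)=\frac12\Big(\frac1{r^+}+\frac1{r^-}\Big),\qquad x\pm r^\pm\xi\in\doo,\quad r^\pm>0.$$
Near a point $x^+\in\doo$, write the boundary as the graph of a convex function $f\geq0$ over a supporting hyperplane $H$, with origin at $x^+$. Set $\bar f(u)=\frac12(f(u)+f(-u))$. Following Crampon \cite{Cra}, we say that $\doo$ is \emph{approximately regular} at $x^+$ if the limit
\begin{equation}\label{approx}
\alpha(v)=\lim_{r\to0^+}\frac{\log\bar f(rv)}{\log r}\in[1,+\infty]
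\end{equation}
exists for every $v\in H\smallsetminus\{0\}$. The values of $\alpha$ define a filtration of $H$, hence $d$ exponents $\alpha_1,\dots,\alpha_d$ counted with multiplicity. The boundary is \emph{Lyapunov regular} at $x^+$ if in addition
\begin{equation}\label{volume}
\lim_{h\to0^+}\frac{\log\vol\{\bar f\leq h\}}{\log h}=\sum_{i=1}^d\frac1{\alpha_i}.
\end{equation}
(Remark \ref{reading} compares this with the formula printed in \cite{Cra}, whose first arXiv version we follow for numbering.) The closest earlier results are these.
\begin{itemize}
\item \cite[Theorems 4.9 and 4.14]{Cra} Let $\Om$ be strictly convex with $C^1$ boundary. The numbers $2/\alpha(v)$ and $2/\alpha(v)-2$ are Lyapunov exponents of the geodesic flow along the rays ending at $x^+$. These rays are forward regular if and only if $\doo$ is Lyapunov regular at $x^+$.
\item \cite{IW} If a ray is tracked by automorphisms of $\Om$ and ends at an exposed $C^1$ extreme point, their singular values give the optimal H\"older and convexity exponents at that point.
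\item \cite{FHM} If $\Om$ is strictly convex, divisible and not an ellipsoid, the $d$ exponents are distinct at Lebesgue almost every point.
\end{itemize}
Two questions are left open in \cite{Cra}. Does \eqref{volume} follow from \eqref{approx} and convexity (Remark 4.15)? Does the Legendre transform preserve approximate regularity in several variables (Section 6.1.1)?

\subsection{What we study here}

We answer both questions, for every list of exponents.
\begin{itemize}
\item For \emph{any} proper convex set, the rays ending at $x^+$ are forward regular if and only if there is a splitting $H=H_1\oplus\dots\oplus H_p$ such that $\log\bar f(u)/\log|u|$ has a limit as $u\to0$ in each $H_j$, the $p$ limits being distinct (Theorem \ref{main}). Nothing is assumed on volumes, or on $f$ outside these subspaces.
\item If no finite exponent is repeated, \eqref{volume} is superfluous. It is even enough to check \eqref{approx} along $d$ independent lines (Corollary \ref{simple}).
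\item At an approximately regular point, the quotient in \eqref{volume} has all its limit values between the sums of the $1/\alpha_i$ taken without and with multiplicities. For every list, both bounds are attained at one point of a strictly convex $C^1$ set (Theorem \ref{sharp}). So \eqref{volume} can be dropped \emph{exactly} for the lists in which no finite exponent is repeated. The same lists answer the question on the Legendre transform (Corollary \ref{legendre}).
\item A cocompact group does not make \eqref{volume} superfluous. In dimension $n\geq3$, every nontrivial projective bending of a closed hyperbolic manifold has boundary points where $\alpha(v)=2$ for all $v$ and whose rays are not forward regular. In fact, every local shape whose growth rate stays near that of a paraboloid occurs on these boundaries, up to bounded distortion (Theorem \ref{divisible}).
\end{itemize}
The last result uses a hypothesis on the group. We have not been able to extend it to all strictly convex divisible sets other than ellipsoids.

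\subsection{Contents}

Section \ref{sray} translates the geometry along a ray into a monotone family of norms. Section \ref{slyap} studies these families, and Section \ref{sbound} draws the consequences for the boundary. Section \ref{sdiv} deals with divisible convex sets.

\begin{center}
\emph{Before Section \ref{sdiv}, neither strict convexity nor differentiability is assumed unless stated.}
\end{center}

\section{The Hilbert norm along a ray}\label{sray}

\subsection{Regular families of norms}

Let $N=(N_s)_{s\geq0}$ be a family of norms on a Euclidean space $E$, with unit balls $B_s$. We write $N\asymp N'$ if $N_s(v)/N'_s(v)$ lies between two positive constants independent of $s$ and $v$. Estimates with a factor $e^{o(s)}$ are uniform in the vector.

A vector $v$ has \emph{exact exponent} $\chi\in\R$ if $\frac1s\log N_s(v)\to\chi$. If every nonzero vector has one, the vectors of exponent at most $c$ form, with $0$, a subspace. The \emph{exponents of $N$} are then those of a basis adapted to this filtration.

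Let $(e_i)$ be any basis with exact exponents $\chi_i$, and let $Q_s$ be the convex hull of the points $\pm e_i/N_s(e_i)$. Then
\begin{equation}\label{cross}
\vol B_s\geq\vol Q_s=e^{-s\sum\chi_i+o(s)}.
\end{equation}

\begin{defi}
The family $N$ is \emph{regular} if $\vol B_s=e^{-s\sum\chi_i+o(s)}$ for some such basis.
\end{defi}

The next lemma is classical in the theory of Lyapunov regularity; see \cite{BP}.

\begin{lemma}\label{normal}
The family $N$ is regular if and only if, for some basis $(e_i)$ and numbers $\chi_i$,
\begin{equation}\label{model}
N_s\Big(\sum a_ie_i\Big)=e^{o(s)}\max_i|a_i|e^{\chi_is}.
\end{equation}
If $N$ is comparable to the maximum of families defined on the factors of a direct sum, it is regular if and only if each of these families is.
\end{lemma}

\begin{proof}
Clearly \eqref{model} implies regularity. Conversely, let $v=\sum a_ie_i\in B_s$. Replacing the vertices $\pm e_i/N_s(e_i)$ of $Q_s$ by $\pm v$ gives a subset of $B_s$ of volume $|a_i|N_s(e_i)\vol Q_s$. Hence $|a_i|N_s(e_i)\leq\vol B_s/\vol Q_s=e^{o(s)}$. This is the lower bound in \eqref{model}, and the triangle inequality gives the upper bound.

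If the factors satisfy \eqref{model}, so does $N$. If $N$ is regular, all vectors have exact exponents by \eqref{model}, and adapted bases of the factors form an adapted basis of $E$. The inequalities \eqref{cross} for the factors multiply to an equality up to $e^{o(s)}$, so each is one.
\end{proof}

\subsection{Convex functions}

A \emph{profile} is an even, convex, lower semicontinuous function $g:E\to[0,+\infty]$, finite near $0$, with $g(0)=0$ and bounded sublevel sets. Let $N^g_s$ be the norm with unit ball $\{g\leq e^{-s}\}$. By convexity this family is \emph{admissible}, meaning that
$$N_s\leq N_{s'}\leq e^{s'-s}N_s\qquad(s\leq s').$$

\begin{lemma}\label{dictionary}
Let $E'\neq\{0\}$ be a subspace of $E$ and $\alpha\in[1,+\infty]$. Then $\log g(u)/\log|u|\to\alpha$ as $u\to0$ in $E'$ if and only if $N^g_s(v)=e^{s/\alpha+o(s)}|v|$ on $E'$.
\end{lemma}

\begin{proof}
Fix $a\in(0,+\infty)$ and work in $E'$. We have $g(u)\leq|u|^a$ for all small $u$ if and only if $\{g\leq h\}$ contains the ball of radius $h^{1/a}$ for all small $h$. Since sublevel sets are convex, $g(u)>|u|^a$ for all small $u\neq0$ if and only if $\{g\leq h\}$ lies in the open ball of radius $h^{1/a}$ for all small $h$. Use the first equivalence for all $a<\alpha$ and the second for all $a>\alpha$. When $\alpha=+\infty$, the lower bound is just $N^g_s\geq N^g_0$.
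\end{proof}

Apply this to lines. A profile $g$ is approximately regular if and only if every nonzero vector has an exact exponent for $N^g$, namely $1/\alpha(v)$. It is Lyapunov regular if and only if $N^g$ is regular.

\subsection{Rays}

Let $c:[0,+\infty)\to\Om$ be a straight ray of unit speed ending at $x^+$. In a chart where $\Om$ is bounded, take coordinates $(u,y)\in H\times\R$ centred at $x^+$, such that $c(t)=(0,y(t))$ with $y(t)>0$. Then $y(t)\asymp e^{-2t}$. Choose a closed ball $U\subset H$ about $0$ with $U\times\{y(0)\}\subset\Om$. Put $f(u)=\inf\{y:(u,y)\in\Om\}$ on $U$, and $\bar f=+\infty$ outside $U$. Then $\bar f$ is a profile, and we call $N=N^{\bar f}$ the \emph{boundary family} at $x^+$.

\begin{lemma}\label{finsler}
We have $F(c(t),(v,y))\asymp\max(N_{2t}(v),e^{2t}|y|)$. Up to $\asymp$, the family $F(c(t),\cdot)$ does not depend on the ray ending at $x^+$. Nor does it depend on the affine chart containing $c$ and $x^+$, if charts are identified by the differential at $x^+$ of the transition map.
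\end{lemma}

\begin{proof}
Let $h=y(t)$ and $S_h=\{u:(\pm u,h)\in\overline\Om\}$. On $H$, the norm $F(c(t),\cdot)$ is within a factor $2$ of the gauge of $S_h$. Since $\Om$ is bounded, $S_h\subset C(S_h\cap U)$ for some constant $C$. Moreover
$$\{\bar f\leq h/2\}\subset S_h\cap U\subset\{\bar f\leq h\}.$$
This proves the estimate for $y=0$. Next, $F(c(t),(0,y))\asymp e^{2t}|y|$, and $F(c(t),(v,y))\geq|y|/2h$ because $\Om\subset\{y>0\}$. The triangle inequality gives the general case.

Take points $z,z'$ at the same height on two rays. Write $z'=\lambda z+(1-\lambda)z''$ with $z''\in\Om$ and $0<\lambda<1$. Then $\lambda(\Om-rz)\subset\Om-rz'$ for $0<r\leq1$. By symmetry, the norms at $rz$ and $rz'$ are uniformly comparable.

Finally, a transition map $\Phi$ satisfies $d_{c(t)}\Phi=d_{x^+}\Phi\circ(I+O(e^{-2t}))$. As $C^{-1}|\xi|\leq F(c(t),\xi)\leq Ce^{2t}|\xi|$, the map $I+O(e^{-2t})$ and its inverse are uniformly bounded for $F(c(t),\cdot)$.
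\end{proof}

\begin{defi}
The ray $c$ is \emph{forward regular} if the family $t\mapsto F(c(t),\cdot)$ is regular.
\end{defi}

\begin{prop}\label{flow}
The ray $c$ is forward regular if and only if the boundary family is regular. When $\Om$ is strictly convex with $C^1$ boundary, this holds if and only if $w=(c(0),[\dot c(0)])$ is forward regular for the geodesic flow $\varphi^t$, in the sense of \cite[Definition 3.5]{Cra}.
\end{prop}

\begin{proof}
The first claim follows from Lemmas \ref{normal} and \ref{finsler}. Forward regularity of $w$ means that the family $t\mapsto\|d_w\varphi^t\cdot\|$ is regular. Let $X$ generate the flow, and let $Z^s,Z^u$ be stable and unstable vectors at $w$. In a chart adapted to $w$, they project to vectors $v^s,v^u\in H$. The formulas of \cite[Section 2.3, Proposition 2.2 and Lemma 2.5]{Cra} give
$$\|d\varphi^t(aX+Z^s+Z^u)\|\asymp\max\big(|a|,\ e^{-2t}F(c(t),v^s),\ F(c(t),v^u)\big).$$
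Apply the same two lemmas.
\end{proof}

\section{Lyapunov exponents}\label{slyap}

\subsection{Distinct exponents cannot cancel}

Vectors with different growth rates can have comparable sizes only during a short time. This excludes cancellation between them.

\begin{lemma}\label{separation}
Let $N$ be admissible. Let $E_1,\dots,E_p$ be nonzero subspaces such that $N_s(v)=e^{\chi_js+o(s)}|v|$ on $E_j$, with distinct $\chi_j$. Then, uniformly in $v_j\in E_j$,
$$N_s(v_1+\dots+v_p)=e^{o(s)}\max_j|v_j|e^{\chi_js}.$$
\end{lemma}

\begin{proof}
Only the lower bound for $p\geq2$ needs proof. Put $\delta=\min_{i\neq j}|\chi_i-\chi_j|$ and
$$\omega=\log(2p)+\sup\big\{|\log N_r(v)-\chi_jr|:\ r\leq s,\ 1\leq j\leq p,\ v\in E_j,\ |v|=1\big\}.$$
Both $\omega$ and $\ell=3p^2\omega/\delta$ are $o(s)$. Take $s$ large, so that $\ell\leq s$. Discard the vanishing $v_j$ and put $L_j(r)=\log|v_j|+\chi_jr$.

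For $i\neq j$, the inequality $|L_i(r)-L_j(r)|\leq3\omega$ defines an interval of length at most $6\omega/\delta$. These intervals have total length less than $\ell$. So there are $r\in[s-\ell,s]$ and $i$ such that $L_i(r)>L_j(r)+3\omega$ for all $j\neq i$. Since $e^{-\omega}\leq1/2p$,
$$N_s\Big(\sum v_j\Big)\geq N_r\Big(\sum v_j\Big)\geq e^{L_i(r)-\omega}-(p-1)e^{L_i(r)-2\omega}\geq\tfrac12e^{L_i(r)-\omega}.$$
Finally $L_i(r)=\max_jL_j(r)\geq\max_jL_j(s)-\ell$, because $\chi_j\leq1$.
\end{proof}

For linear cocycles, the usual definition of regularity includes a condition on angles; see \cite[Section 2.2]{BPS}. The lemma derives it from the growth on each subspace. The argument is similar in spirit to the classical proof that integral separation bounds angles from below.

\begin{prop}\label{bounds}
Let $N$ be admissible, and let $(e_i)$ be a basis with exact exponents $\chi_i$. Denote by $\sum'\chi_i$ the sum of the distinct values of the $\chi_i$. Then
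$$e^{-s\sum\chi_i+o(s)}\leq\vol B_s\leq e^{-s\sum'\chi_i+o(s)}.$$
\end{prop}

\begin{proof}
The first inequality is \eqref{cross}. Keep one basis vector for each distinct value, and let $E'$ be their span. Lemma \ref{separation} gives $\vol_{E'}(B_s\cap E')=e^{-s\sum'\chi_i+o(s)}$. By Brunn's theorem, the central section of $B_s$ is the largest one parallel to $E'$. The projection of $B_s$ to $E/E'$ lies in that of $B_0$. Fubini's theorem concludes.
\end{proof}

\subsection{Repeated exponents}

When an exponent is repeated, the unit ball can be stretched along a moving hyperplane without any fixed vector detecting it.

\begin{prop}\label{example}
Let $m\geq1$, $0\leq\kappa\leq\chi\leq1$ and $s_k=(k!)^2$. There is a family of norms on $\R^m$ such that:
\begin{enumerate}
\item $e^{(\chi-\kappa)(s'-s)}N_s\leq N_{s'}\leq e^{\chi(s'-s)}N_s$ for $s\leq s'$;
\item every nonzero vector has exact exponent $\chi$;
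\item $-\frac1s\log\vol B_s$ tends to $m\chi$ along $s=s_k$, and is at most $m\chi-(m-1)\kappa+o(1)$ along $s=ks_k$;
\item if $m\geq2$ and $\kappa>0$, some nonzero linear form has no exact exponent for the dual norms.
\end{enumerate}
\end{prop}

\begin{proof}
Let $D$ be the closed Euclidean unit ball, and define
$$\ell_k(v)=\sum_{i=1}^m k^{1-i}v_i,\qquad r_k(s)=\exp\big(\kappa\min\{(s-s_k)_+,(k-1)s_k\}\big).$$
Let $C_s$ be the convex hull of $D$ and the discs $r_k(s)(D\cap\ker\ell_k)$, $k\geq1$. We define $N_s$ by $B_s=e^{-\chi s}C_s$. Then (1) holds because $C_s\subset C_{s'}\subset e^{\kappa(s'-s)}C_s$.

Put $R_k=\exp(\kappa(k-1)s_{k-1})=e^{o(s_k)}$. For $s_k\leq s\leq s_{k+1}$ we have $r_j(s)\leq R_k$ for all $j\neq k$. Hence $|\ell_k|\leq\sqrt m\,R_k$ on $C_s$, and
$$\frac{|\ell_k(v)|}{\sqrt m\,R_k}\leq e^{-\chi s}N_s(v)\leq|v|.$$
For fixed $v\neq0$, $\ell_k(v)$ is a nonzero polynomial in $1/k$. So $|\ell_k(v)|\geq c(v)k^{1-m}$ for large $k$, with $c(v)>0$. This proves (2).

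At $s=s_k$ we have $D\subset C_s\subset R_kD$. At $s=ks_k$, the set $C_s$ contains $D$ and a disc of dimension $m-1$ and radius $r_k(s)=e^{\kappa s(1-1/k)}$. This proves (3). The maximum of the form $v\mapsto v_2$ on $C_s$ is at most $R_k$ in the first case, and at least $r_k(s)/\sqrt2$ in the second. This proves (4).
\end{proof}

\section{Structure of the boundary}\label{sbound}

\subsection{A criterion without volumes}

We can now prove the main result.

\begin{thm}\label{main}
Let $\Om\subset\RP^n$ be any proper open convex set, $x^+\in\doo$, and $H$ a supporting hyperplane at $x^+$. The following are equivalent.
\begin{enumerate}
\item[(i)] The rays ending at $x^+$ are forward regular.
\item[(ii)] $\doo$ is Lyapunov regular at $x^+$.
\item[(iii)] There are a splitting $H=H_1\oplus\dots\oplus H_p$ and distinct $\alpha_1,\dots,\alpha_p\in[1,+\infty]$ such that
$$\lim_{u\to0,\ u\in H_j}\frac{\log\bar f(u)}{\log|u|}=\alpha_j\qquad(1\leq j\leq p).$$
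\end{enumerate}
In that case the exponents are the $\alpha_j$, with multiplicities $\dim H_j$. If they are all finite, then as $u=u_1+\dots+u_p\to0$ with $u_j\in H_j$,
\begin{equation}\label{shape}
\bar f(u)=\big(|u_1|^{\alpha_1}+\dots+|u_p|^{\alpha_p}\big)^{1+o(1)}.
\end{equation}
\end{thm}

\begin{proof}
By Proposition \ref{flow} and Lemma \ref{dictionary}, both (i) and (ii) say that the boundary family $N$ is regular. If it is, group the basis vectors in \eqref{model} according to their exponent. Lemma \ref{dictionary} then gives (iii).

Conversely, under (iii), Lemmas \ref{dictionary} and \ref{separation} give
$$N_s(u)=e^{o(s)}\max_j|u_j|e^{s/\alpha_j}.$$
So $N$ is regular, with the stated exponents. Suppose these are finite, and let $u\neq0$ be small. Then $\bar f(u)=e^{-s}$ for some large finite $s$, and $N_s(u)=1$. The last display yields $\max_j|u_j|^{\alpha_j}=e^{-s+o(s)}$, which is \eqref{shape}.
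\end{proof}

\begin{corollary}\label{simple}
Suppose the limit \eqref{approx} exists for each vector of a basis of $H$, and no finite value occurs twice. Then the rays ending at $x^+$ are forward regular. In particular, \eqref{approx} holds for every $v\neq0$, and \eqref{volume} holds.
\end{corollary}

\begin{proof}
Group the basis vectors according to their exponent. Condition (iii) holds by assumption on the groups consisting of one vector. On the span of the $e_i$ with infinite exponent, we have $N_0(v)\leq N_s(v)\leq\sum|a_i|N_s(e_i)=e^{o(s)}|v|$ for $v=\sum a_ie_i$. So (iii) holds there too, by Lemma \ref{dictionary}.
\end{proof}

\subsection{Optimality}

Admissibility is essentially the only constraint on a boundary family.

\begin{lemma}\label{realization}
Let $N$ be an admissible family on $\R^d$. There are a strictly convex set $\Om\subset\RP^{d+1}$ with $C^1$ boundary and a point $x^+\in\doo$ whose graph function $f$ is even and satisfies $N^f_s=e^{o(s)}N_s$.
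\end{lemma}

\begin{proof}
We may assume $|\cdot|\leq N_0$. By John's theorem there are Euclidean norms $q_k$ with $N_k\leq q_k\leq\sqrt d\,N_k$. Let $\psi(r)=\int_0^r\min(1,(t-1)_+)\,dt$. This function is convex and $C^1$, vanishes on $[0,1]$, and satisfies $r-2\leq\psi(r)\leq r$. Define
$$g(u)=\int_0^{|u|}e^{-1/t}\,dt+\sum_{k\geq1}k^{-2}e^{-k}\psi(q_k(u)).$$
Since $N_k\leq e^kN_0$, the gradient of the $k$-th term is $O(k^{-2})$. So $g$ is $C^1$. It is also even, proper and strictly convex.

Let $j\geq1$ be an integer. If $N_j(u)\leq1/(j\sqrt d)$, the integral is at most $e^{-j}$. Moreover $q_k(u)\leq1$ for $k\leq j$, and $q_k(u)\leq e^{k-j}$ for $k>j$. Hence $g(u)\leq2e^{-j}$. Conversely, if $g(u)\leq e^{-j}$, the $j$-th term shows that $N_j(u)\leq j^2+2$. Both families being admissible, we get $N^g_s=e^{o(s)}N_s$.

Take $\Om=\{(u,y):g(u)<y-y^2\}$ and $x^+=(0,0)$. This set is bounded and strictly convex, with $C^1$ boundary. Its graph function satisfies $f-f^2=g$, so $g\leq f\leq2g$ near $0$.
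\end{proof}

\begin{thm}\label{sharp}
If $\doo$ is approximately regular at $x^+$ with exponents $\alpha_1,\dots,\alpha_d$, then
$$\sum_{\alpha\in\{\alpha_1,\dots,\alpha_d\}}\frac1\alpha\ \leq\ \liminf_{h\to0^+}\frac{\log\vol\{\bar f\leq h\}}{\log h}\ \leq\ \limsup_{h\to0^+}\frac{\log\vol\{\bar f\leq h\}}{\log h}\ \leq\ \sum_{i=1}^d\frac1{\alpha_i},$$
where the first sum counts each value once. For every list in $[1,+\infty]^d$, there are a strictly convex set with $C^1$ boundary and an approximately regular point with these exponents at which both outer inequalities are equalities.

Consequently, approximate regularity with exponents $\alpha_1,\dots,\alpha_d$ implies forward regularity if and only if no finite exponent is repeated.
\end{thm}

\begin{proof}
The inequalities are Proposition \ref{bounds}. For each value $\alpha$ of the list, with multiplicity $m$, take the family of Proposition \ref{example} with $\kappa=\chi=1/\alpha$. The maximum $N$ of these families on the direct sum is admissible. All its vectors have exact exponents, and its exponents are the $1/\alpha_i$.

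By item (3) of that proposition and the inequalities just proved, $-\frac1s\log\vol B_s$ tends to the right-hand sum along $s_k$ and to the left-hand sum along $ks_k$. Lemma \ref{realization} gives the convex set. The two sums differ exactly when a finite exponent is repeated, so the last claim follows from Theorem \ref{main}.
\end{proof}

In particular, \cite[Corollary 5.2]{Cra}, which deduces forward regularity from approximate regularity alone, needs this restriction on the exponents.

\subsection{Duality}

Let $g^*(p)=\sup_u(\langle p,u\rangle-g(u))$ be the Legendre transform of a profile $g$. It is again a profile. Define $\alpha^*$ by $1/\alpha+1/\alpha^*=1$. The first claim below is a convex counterpart of Perron's criterion by the adjoint system; see \cite{BP}.

\begin{corollary}\label{legendre}
Let $g$ be an approximately regular profile with exponents $\alpha_i$. Then $g^*$ is approximately regular with exponents $\alpha_i^*$ if and only if $g$ is Lyapunov regular. This always holds if no finite exponent is repeated. For every other list, there is a strictly convex $C^1$ example for which $g^*$ is not approximately regular.
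\end{corollary}

\begin{proof}
Let $K=\{g\leq h\}$, with polar $K^\circ$. We use the well-known inclusions
$$hK^\circ\subset\{g^*\leq h\}\subset2hK^\circ.$$
The second follows from $\langle p,u\rangle\leq g(u)+g^*(p)$. For the first, let $p\in hK^\circ$. If $u\in K$ then $\langle p,u\rangle\leq h$. If $h<g(u)<+\infty$ then $hu/g(u)\in K$, so $\langle p,u\rangle\leq g(u)$. In both cases $\langle p,u\rangle-g(u)\leq h$.

Thus $N^{g^*}_s\asymp e^s(N^g_s)^*$, where the star on the right denotes the dual norm. If $N^g$ is regular, dualizing \eqref{model} shows that $N^{g^*}$ is regular with exponents $1-1/\alpha_i$. Conversely, suppose $N^{g^*}$ has these exact exponents. Then \eqref{cross} gives $\vol B_s^\circ\geq e^{s\sum1/\alpha_i+o(s)}$ for the unit balls $B_s$ of $N^g$. The product $\vol B_s\vol B_s^\circ$ is bounded, by John's theorem, so $N^g$ is regular.

The second claim follows from Proposition \ref{bounds}. For the third, use the function $g$ built in the proof of Theorem \ref{sharp}, and Proposition \ref{example}(4).
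\end{proof}

\begin{rmk}\label{reading}
\normalfont In \cite[Definition 4.12]{Cra}, the volume condition is printed with a weight $|u|$ and with $f$ in place of $\bar f$. The proof given there uses the unweighted volume, and symmetrization is necessary in general. Indeed, let $f(u)=u^2$ for $u\geq0$ and $f(u)=u^4$ for $u\leq0$. Then $\alpha=2$ and the rays are forward regular, but $\vol\{f\leq h\}\asymp h^{1/4}$. Also $f^*$ has exponent $4/3$, so evenness is needed in Corollary \ref{legendre} and in \cite[Lemma 6.1]{Cra}. The examples of Theorem \ref{sharp} are even, so the distinction does not affect them.
\end{rmk}

\section{Divisible convex sets}\label{sdiv}

Now let $\Om$ be strictly convex and divided by a discrete group $\G$. After passing to a subgroup of finite index, we assume that $\G\subset SL_{n+1}(\R)$ is torsion-free and preserves a convex cone $\mathcal C$ above $\Om$. We use the following results of Benoist.
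\begin{itemize}
\item \cite{Ben04} The boundary is $C^1$. The space $(\Om,d_\Om)$ is Gromov hyperbolic with boundary $\doo$, on which $\G$ acts minimally. Every $\g\neq1$ has simple positive eigenvalues $\lambda_1,\lambda_{n+1}$ of strictly largest and smallest modulus. Their eigenlines $\g^+,\g^-$ lie in $\doo$, and $\g^k\to\g^+$ locally uniformly on $\doo\smallsetminus\{\g^-\}$.
\item \cite{Ben00,Ben97} If $\Om$ is not an ellipsoid, $\G$ is Zariski dense in $SL_{n+1}(\R)$. The vectors $(\log|\lambda_i(\g)|)_i$, with eigenvalues ordered by modulus, then span the hyperplane of zero sum.
\end{itemize}

\begin{thm}\label{divisible}
Assume that $n\geq3$, that $\Om$ is not an ellipsoid, and that one of the following holds:
\begin{enumerate}
\item[(a)] some subgroup $\G_0\subset\G$ is Zariski dense in $SO(q)$, for a quadratic form $q$ of signature $(n,1)$;
\item[(b)] $n=3$, and some element of $\G$ has an eigenvalue whose argument is not in $\pi\mathbb Q$.
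\end{enumerate}
Then there is $\epsilon>0$ with the following property. If a family $N$ of norms on $\R^d$ satisfies
\begin{equation}\label{slow}
e^{(\frac12-\epsilon)(s'-s)}N_s\leq N_{s'}\leq e^{(\frac12+\epsilon)(s'-s)}N_s\qquad(s\leq s'),
\end{equation}
then at a dense set of points of $\doo$ the boundary family is comparable to $N$, after a linear identification.

In particular, there is a dense set of points where $\alpha(v)=2$ for all $v$ and whose rays are not forward regular. The same conclusions hold for all sufficiently small deformations of $\G$.
\end{thm}

Hypothesis (a) covers the bendings of Johnson and Millson \cite{JM} along a totally geodesic hypersurface of a closed hyperbolic manifold. Indeed, bending only conjugates the group of a component of the complement, and this group is Zariski dense in $SO(n,1)$. Every nontrivial bending divides a strictly convex set which is not an ellipsoid \cite{JM,Kos,Ben05}. Such examples exist in all dimensions.

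We will steer the shape of the boundary with finitely many elements of $\G$. A similar use of finitely many controls appears in \cite{BBD}, to produce vanishing exponents for iterated function systems.

\subsection{Two cocycles}

For $y\in\doo$, let $e_y\in\overline{\mathcal C}$ be the unit vector above $y$. Let $\phi_y$ be the unit linear form, positive on $\mathcal C$, which vanishes at $e_y$. Both are continuous in $y$, and $\phi_y(e_z)>0$ for $z\neq y$. Give $E_y=\ker\phi_y/\R e_y$ its quotient Euclidean norm. For $\g\in\G$, write
$$\g e_y=a\,e_{\g y},\qquad\phi_y\circ\g^{-1}=a^*\phi_{\g y},$$
and let $\bar\g:E_y\to E_{\g y}$ be the induced map. We obtain two continuous cocycles
$$\sigma(\g,y)=\log(aa^*),\qquad A(\g,y)=(a^*/a)^{1/2}\,\bar\g.$$

Let $\g\neq1$ and $z=\g^-$. Put $W_\g=\ker\phi_{\g^+}\cap\ker\phi_z$ and $L_\g=(\lambda_1\lambda_{n+1})^{-1/2}\g|_{W_\g}$. For $y\neq z$, define an isomorphism $\Pi^\g_y:E_y\to W_\g$ as follows. Take the representative in $\ker\phi_y\cap\ker\phi_z$, project it to $W_\g$ along $e_z$, and multiply by $(\phi_y(e_z)/\phi_z(e_y))^{1/2}$. This map is continuous in $y$. Since $\phi_z\circ\g=\lambda_1\phi_z$ and $\g e_z=\lambda_{n+1}e_z$, we have
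$$a=\lambda_1\frac{\phi_z(e_y)}{\phi_z(e_{\g y})},\qquad a^*=\lambda_{n+1}^{-1}\frac{\phi_y(e_z)}{\phi_{\g y}(e_z)}.$$
It follows that, for $k\geq0$,
\begin{equation}\label{powers}
A(\g^k,y)=(\Pi^\g_{\g^ky})^{-1}L_\g^k\,\Pi^\g_y,\qquad\sigma(\g^k,y)=k\log\frac{\lambda_1}{\lambda_{n+1}}+O(1).
\end{equation}
For $y$ in a compact subset of $\doo\smallsetminus\{\g^-\}$, the error term is uniformly bounded, and so are the outer factors and their inverses.

\subsection{Reaching every norm}

For two norms, put $\dist(M,M')=\sup_{v\neq0}|\log(M(v)/M'(v))|$.

\begin{prop}\label{control}
Under the hypotheses of Theorem \ref{divisible}, there is $C\geq\log d$ such that, for every $y\in\doo$ and every norm $M$ on $E_y$, some $\g\in\G$ satisfies
\begin{equation}\label{step}
\sigma(\g,y)>1,\qquad\dist(|A(\g,y)\cdot|,M)<C.
\end{equation}
\end{prop}

\begin{proof}
In case (a), take $g\in\G_0\smallsetminus\{1\}$. The vectors $e_\pm=e_{g^\pm}$ are isotropic, $\lambda_1\lambda_{n+1}=1$, and $\phi_{g^\pm}$ is proportional to $q(e_\pm,\cdot)$. So $L_g$ preserves the positive definite form $q|_{W_g}$. In case (b), let $g$ be the given element. In both cases we have a Euclidean structure on $W=W_g$ for which $L_g=e^\mu R$ with $R$ orthogonal. In case (a), $\mu=0$. In case (b), $R$ is an irrational rotation of the plane $W$.

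Write $\Pi=\Pi^g$, and $\hat A(\g,y)=\Pi_{\g y}A(\g,y)\Pi_y^{-1}$ when $y,\g y\neq g^-$. Let $Z=\{1\}$ if $\mu=0$, and $Z=(0,+\infty)$ otherwise. Let $\Sigma$ be the set of $B\in GL(W)$ such that $(g^+,B)$ is in the closure of
$$\{(\g g^+,\,z\hat A(\g,g^+)):\ \g\in\G,\ \g g^+\neq g^-,\ z\in Z\}.$$
This closed set is a semigroup. Indeed, to approximate $BB'$, first choose $\g$ for $B$. Then choose $\g'$ for $B'$, with $\g'g^+$ so close to $g^+$ that continuity applies in $\hat A(\g\g',g^+)=\hat A(\g,\g'g^+)\hat A(\g',g^+)$. Moreover
\begin{equation}\label{member}
\hat A(\g,g^+)\in\Sigma\quad\text{whenever }\g g^+\neq g^-.
\end{equation}
This holds because $\hat A(g^k\g,g^+)=e^{k\mu}R^k\hat A(\g,g^+)$, while $g^k\g g^+\to g^+$ and $R^k\to I$ along a subsequence.

\medskip
\emph{Step 1: $\Sigma$ contains $SO(W)$.} In case (b), it contains the powers of $R$, which are dense. In case (a), we argue by Zariski density; compare \cite{GR}. For $\g\in SO(q)$ with $q(\g e_+,e_-)\neq0$, define $m(\g):W\to W$ by
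$$m(\g)w\equiv\g w-\frac{q(\g w,e_-)}{q(\g e_+,e_-)}\,\g e_+\pmod{e_-}.$$
The map $m$ is rational, takes values in $O(W)$, and restricts to the identity map on the subgroup $SO(W)$. For $\g\in\G_0$ with $\g g^+\neq g^-$, we have $\hat A(\g,g^+)=m(\g)$, because the square of the scalar factor in $\hat A(\g,g^+)$ is
$$\frac{\phi_{g^+}(\g^{-1}e_-)}{\phi_{g^-}(\g e_+)}\cdot\frac{\phi_{g^-}(e_+)}{\phi_{g^+}(e_-)}=1.$$
Now $\Sigma\cap O(W)$ is a closed subsemigroup of a compact group. So it is a compact group, hence Zariski closed. By \eqref{member} and the Zariski density of $\G_0$, it contains the whole image of $m$.

\medskip
\emph{Step 2: every norm on $W$ is within a fixed distance $C_0$ of a norm $|B\cdot|$ with $B\in\Sigma$.} Fix an orthonormal basis. Let $\Xi\subset\R^d$ consist of the vectors $(\log|D_{ii}|)_i$, for diagonal $D\in\Sigma$. It is an additive semigroup. By Step 1, it is invariant under permutations and contains the vector of logarithms of singular values of each element of $\Sigma$.

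For $\g\neq1$, let $\eta(\g)\in\R^d$ list the logarithms of the moduli of the eigenvalues of $L_\g$. The $\eta(\g)$ span $\R^d$, because the linear map
$$(l_1,\dots,l_{n+1})\longmapsto\big(l_i-\tfrac12(l_1+l_{n+1})\big)_{2\leq i\leq n}$$
sends the hyperplane of zero sum onto $\R^d$. Also $\eta(\g^{-1})=-\eta(\g)$ up to order. Since all orbits in $\doo$ are infinite, we may conjugate $\g$ so that $\g^-\neq g^+$ and $\g^+\neq g^-$. By \eqref{powers}, the logarithms of the singular values of $\hat A(\g^k,g^+)$ are then $k\eta(\g)+o(k)$.

By \eqref{member}, a linear form which is nonnegative on $\Xi$ is therefore nonnegative at all $\pm\eta(\g)$, hence zero. So finitely many elements of $\Xi$ generate $\R^d$ as a convex cone. Taking integer parts of the coefficients shows that every point of $\R^d$ is within a bounded distance of $\Xi$. Every Euclidean norm on $W$ has the form $|DO\cdot|$, with $D$ diagonal and $O\in SO(W)$. Step 1 and John's theorem give the claim.

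\medskip
\emph{Step 3: conclusion.} Fix a compact neighbourhood $K$ of $g^+$ and $\delta\in\G$ such that $g^-\notin K$ and $g^+\notin\delta K$. Given $y$ and $M$, choose $\g_0$ with $\g_0y\neq g^-$, and put $P=\Pi_{\g_0y}A(\g_0,y)$. By Step 2, some $B\in\Sigma$ satisfies $\dist(|BP\cdot|,M)\leq C_0$. Choose $\g_1$ and $z\in Z$ with $\g_1g^+$ in the interior of $K$ and $z\hat A(\g_1,g^+)$ close to $B$. For $\g=\g_1g^k\g_0$ with $k$ large,
$$\Pi_{\g y}A(\g,y)=e^{k\mu}\hat A(\g_1,g^k\g_0y)R^kP.$$
Let $k\to\infty$ along a sequence with $R^k\to I$. Then $\sigma(\g,y)\to+\infty$, and eventually $\g y\in K$ and
$$\dist(|A(\g,y)\cdot|,\ z^{-1}e^{k\mu}M)\leq C_1,$$
where $C_1$ depends only on $C_0$ and $K$. If $\mu=0$, we are done.

Otherwise, replace $\g$ by $g^j\g$ or $g^{-j}\delta\g$, with $j\geq0$. By \eqref{powers}, this multiplies the norm $|A(\g,y)\cdot|$ by $e^{j\mu}$ or $e^{-j\mu}$, up to a uniformly bounded factor. It decreases $\sigma(\g,y)$ by at most a uniform constant. A suitable choice cancels $z^{-1}e^{k\mu}$ up to a factor $e^{|\mu|}$.
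\end{proof}

\subsection{Following a family of norms}

\begin{proof}[Proof of Theorem \ref{divisible}]
The pairs $(y,M)$ with $\dist(M,|\cdot|)\leq C+1$ form a compact set, and \eqref{step} is an open condition. So a finite set $S\subset\G$ provides a solution of \eqref{step} for each of these pairs. Let $T\geq2$ bound $\sigma$ on $S\times\doo$, and put $\epsilon=1/T$.

Let $N$ satisfy \eqref{slow} and put $M_s=e^{-s/2}N_s$. Then $\dist(M_s,M_{s'})\leq|s-s'|/T$. Fix $y\in\doo$ and, by John's theorem, identify $\R^d$ with $E_y$ so that $\dist(M_0,|\cdot|)\leq C$. We construct elements $\g_k$, starting from $\g_0=1$, such that the numbers $s_k=\sigma(\g_k,y)$ satisfy
\begin{equation}\label{track}
\dist(|A(\g_k,y)\cdot|,M_{s_k})\leq C+1,\qquad1<s_{k+1}-s_k\leq T,\qquad\g_{k+1}\g_k^{-1}\in S.
\end{equation}
Given $\g_k$, solve \eqref{step} with $\g\in S$, at the point $\g_ky$, for the norm $M_{s_k}\circ A(\g_k,y)^{-1}$. Put $\g_{k+1}=\g\g_k$. The norm $|A(\g_{k+1},y)\cdot|$ is within $C$ of $M_{s_k}$, hence within $C+1$ of $M_{s_{k+1}}$.

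We next show that this sequence follows a ray. For $p\in\mathcal C$, put
$$\beta(p)=\log\phi_y(p)+\log\inf\{\lambda>0:\lambda p-e_y\in\overline{\mathcal C}\}.$$
This function descends to $\Om$. It is $2$-Lipschitz, since $2d_\Om(p,p')$ is the least value of $\log(b/b')$ such that $bp'-p$ and $p-b'p'$ lie in $\overline{\mathcal C}$. For a fixed $o\in\Om$, we have $\beta(\g^{-1}o)=\sigma(\g,y)+O(1)$ uniformly in $\g$. Along a geodesic line $t\mapsto[e^te_x+e^{-t}e_y]$, the function $\beta$ equals $2t$ plus a constant.

Put $p_k=\g_k^{-1}o$ for $k\geq0$, and let $p_{-k}$ be the point at distance $k$ from $o$ on the ray towards $y$. Consecutive points are at bounded distance, and $\beta(p_j)-\beta(p_k)\geq j-k-O(1)$ for $j\geq k$. So $(p_k)$ is a quasi-geodesic. By the Morse lemma, it stays at bounded distance from a line
$$c(t)=[\tilde c(t)],\qquad\tilde c(t)=e^te_x+e^{-t}e_y,$$
for some $x\neq y$. Comparing the values of $\beta$ shows that $d_\Om(p_k,c(t_k))$ is bounded, where $t_k=s_k/2$ and $k\geq0$.

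It remains to compute the Hilbert norm along $c$. Identify $E_y$ with $\ker\phi_x\cap\ker\phi_y$, and let $w$ belong to this space. Write $\g=\g_k$ and $t=t_k$, so that $e^{2t}=aa^*$. The point $\g c(t)$ stays in a compact subset of $\Om$. Hence $(\g x,\g y)$ stays in a compact set of pairs of distinct points, and
$$|\g w|\asymp|\bar\g w|,\qquad|\g\tilde c(t)|\asymp\phi_{\g y}(\g\tilde c(t))\asymp e^t/a^*=(a/a^*)^{1/2}.$$
Consider the tangent vector at $c(t)$ given by the curve $r\mapsto[\tilde c(t)+rw]$. Its Hilbert norm is invariant under $\g$. Since $\g w\in\ker\phi_{\g y}$, this norm is comparable to
$$|\g w|/|\g\tilde c(t)|\asymp|A(\g,y)w|.$$
In the affine chart $\{\phi_y=\phi_y(e_x)\}$, the same tangent vector is $e^{-t}w$. By \eqref{track},
$$F(c(t_k),w)\asymp e^{t_k}M_{s_k}(w)=N_{s_k}(w).$$
The gaps $s_{k+1}-s_k$ are bounded, so Lemma \ref{finsler} shows that the boundary family at $x$ is comparable to $N$. The same then holds along the orbit $\G x$, which is dense.

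Proposition \ref{example}, with $m=d$, $\chi=1/2$ and $\kappa=\epsilon$, gives a family satisfying \eqref{slow} in which every nonzero vector has exact exponent $1/2$. This family is not regular, since $d\geq2$. This proves the second assertion.

Finally, a small deformation of $\G$ still divides a strictly convex set \cite{Kos,Ben04}. When the boundaries are parametrized by the boundary of the group, $e_y$ and $\phi_y$ depend continuously on the deformation, uniformly in $y$ \cite[Theorem 5.14]{GW}. The property of $S$ used above consists of strict inequalities over a compact set, so it persists. It is the only place where (a) or (b) entered this proof.
\end{proof}

On an ellipsoid, and on any convex set in the plane, approximate regularity implies forward regularity. We do not know whether these are the only strictly convex divisible sets with this property.

\begin{thebibliography}{Ben00}

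\bibitem[BP]{BP} L.~Barreira and Ya.~Pesin. \emph{Lyapunov exponents and smooth ergodic theory}. University Lecture Series 23, Amer. Math. Soc., 2002.

\bibitem[Ben97]{Ben97} Y.~Benoist. Propri\'et\'es asymptotiques des groupes lin\'eaires. \emph{Geom. Funct. Anal.} 7 (1997), 1--47.

\bibitem[Ben00]{Ben00} Y.~Benoist. Automorphismes des c\^ones convexes. \emph{Invent. Math.} 141 (2000), 149--193.

\bibitem[Ben04]{Ben04} Y.~Benoist. Convexes divisibles I. In \emph{Algebraic groups and arithmetic}, Tata Inst. Fund. Res., 2004, 339--374.

\bibitem[Ben05]{Ben05} Y.~Benoist. Convexes divisibles III. \emph{Ann. Sci. \'Ecole Norm. Sup.} 38 (2005), 793--832.

\bibitem[BBD]{BBD} J.~Bochi, C.~Bonatti and L.~J. D\'iaz. Robust vanishing of all Lyapunov exponents for iterated function systems. \emph{Math. Z.} 276 (2014), 469--503.

\bibitem[BPS]{BPS} J.~Bochi, Ya.~Pesin and O.~Sarig. Complete regularity of linear cocycles and the Baire category of the set of Lyapunov--Perron regular points. arXiv:2409.01798.

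\bibitem[Cra]{Cra} M.~Crampon. Lyapunov exponents in Hilbert geometry. arXiv:1105.6275v1; published in \emph{Ergodic Theory Dynam. Systems} 34 (2014).

\bibitem[FHM]{FHM} P.~Foulon, P.~Hubert and C.~Matheus. Simplicity of Lyapunov spectra and boundaries of non-conical strictly convex divisible sets. arXiv:2307.09363.

\bibitem[GW]{GW} O.~Guichard and A.~Wienhard. Anosov representations: domains of discontinuity and applications. \emph{Invent. Math.} 190 (2012), 357--438.

\bibitem[GR]{GR} Y.~Guivarc'h and A.~Raugi. Actions of large semigroups and random walks on isometric extensions of boundaries. \emph{Ann. Sci. \'Ecole Norm. Sup.} 40 (2007), 209--249.

\bibitem[IW]{IW} M.~Islam and T.~Weisman. Morse properties in convex projective geometry. arXiv:2405.03269.

\bibitem[JM]{JM} D.~Johnson and J.~J. Millson. Deformation spaces associated to compact hyperbolic manifolds. In \emph{Discrete groups in geometry and analysis}, Progr. Math. 67, Birkh\"auser, 1987, 48--106.

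\bibitem[Kos]{Kos} J.-L. Koszul. D\'eformations de connexions localement plates. \emph{Ann. Inst. Fourier} 18 (1968), 103--114.

\end{thebibliography}

\end{document}
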